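\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\nn}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[An averaged Pr\'ekopa--Leindler inequality]{An averaged Pr\'ekopa--Leindler inequality and the infimum convolution conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
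The Brascamp--Lieb and Pr\'ekopa--Leindler inequalities measure the convexity
of a potential point by point. We show that, for every log-concave measure,
this convexity may be replaced by its average, with no symmetry assumption and
no dependence on the dimension. As a consequence we prove the infimum
convolution conjecture of Lata\l{}a and Wojtaszczyk for all potentials whose
Hessian is comparable to that of a strongly self-concordant function with
quasi-symmetric Bregman divergence. This class is stable under sums and affine
substitutions, and it contains measures whose tails are heavier or lighter than
Gaussian. The general case of the conjecture is not settled here.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a log-concave probability measure $\mu$ on $\RR^n$ with density
$e^{-V}$. When $V$ is $C^2$ and $\nabla^2V\succ0$, the inequality of Brascamp
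and Lieb \cite{BL76} reads
\begin{equation}\label{eq:BL}
\var_\mu f\le\int\ip{(\nabla^2V)^{-1}\nabla f}{\nabla f}\dd\mu .
\end{equation}
Its global counterpart, the Pr\'ekopa--Leindler inequality, says that
\begin{equation}\label{eq:tau}
\int e^f\dd\mu\int e^g\dd\mu\le1
\end{equation}
as soon as $f(x)+g(y)\le V(x)+V(y)-2V(\frac{x+y}2)$ for all $x,y$.

To obtain concentration of measure one needs a cost that depends on $x-y$ alone.
Following Maurey \cite{Maurey}, we say that $\mu$ has \emph{property $(\tau)$
with cost $c$} if \eqref{eq:tau} holds for all measurable
$f,g:\RR^n\to[-\infty,\infty)$ with $f(x)+g(y)\le c(x-y)$. In that case
\[
\mu(A)\,\mu(B)\le\exp\Big(-\inf_{x\in A,\,y\in B}c(x-y)\Big)
\]
for all Borel sets $A,B$. The classical way to produce such a cost is to take
the infimum of $V(x)+V(y)-2V(\frac{x+y}2)$ over the midpoint; see
\cite{Maurey,BobkovLedoux}. This sees only the least convex part of $V$, and it
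gives nothing even for $V(x)=|x|^{3/2}$ on the line.

There is a natural candidate for the best cost. Put
\[
\Lambda_\mu(\theta)=\log\int e^{\ip\theta x}\dd\mu(x)+\log\int e^{-\ip\theta x}\dd\mu(x),
\]
and denote Legendre transforms by a star. Testing on linear functions shows that
no admissible even convex cost exceeds $\Lambda_\mu^*$. The \emph{infimum
convolution conjecture} of Lata\l{}a and Wojtaszczyk \cite{LW} asserts that
log-concave measures have property $(\tau)$ with cost
$\Lambda_\mu^*(\cdot/\beta)$, where $\beta$ is universal. In other words, linear
functionals should govern concentration at every scale and in every norm. They
proved this for product measures and for $\ell_p^n$ balls, and showed that it
implies the Kannan--Lov\'asz--Simonovits (KLS) conjecture. Proofs of the KLS
conjecture have recently appeared (see \cite{BKL,MilmanKLS} and the references
there), and \cite{OpenAILSI} announces a dimension-free log-Sobolev inequality
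for subgaussian log-concave measures. Both are statements about a Euclidean
norm, and they do not provide the cost $\Lambda_\mu^*$.

Our starting point is a theorem of Cordero-Erausquin, Livshyts and Rotem
\cite{CLR}, whose proof adapts a rotation trick from \cite{BL75}. For even $V$
and even $f$, it replaces the matrix $(\nabla^2V(x))^{-1}$ in \eqref{eq:BL} by
\[
\int(\nabla^2V(x)+\nabla^2V(y))^{-1}\dd\mu(y).
\]
The feature we retain is that the gradient of $f$ at one point meets the Hessian
of $V$ at an \emph{independent} point. We show that this decoupling requires no
symmetry, and that it survives far beyond the level of variances.

Let $\kappa$ be a log-concave probability measure with density $e^{-U}$, where
$U:\RR^n\to(-\infty,\infty]$. At a point $y$ where $U$ is differentiable, define
the Bregman divergence and its conjugate by
\[
B^U_y(z)=U(y+z)-U(y)-\ip{\nabla U(y)}z,\qquad
R^U_y(\theta)=\sup_{z}\big(\ip\theta z-B^U_y(z)\big).
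\]
We average over the base point as follows:
\begin{equation}\label{eq:Theta}
\Theta_\kappa(\theta)=\log\int e^{R^U_y(\theta)}\dd\kappa(y)+\log\int e^{R^U_y(-\theta)}\dd\kappa(y)\in[0,\infty].
\end{equation}
For a Gaussian measure, $\Theta_\kappa=\Lambda_\kappa$. Section
\ref{sec:exchange} is devoted to our main inequality.

\begin{theorem}\label{thm:main}
Let $\mu$ be a log-concave probability measure on $\RR^n$ with a density. Let
$\lambda$ be any log-concave probability measure, possibly a Dirac mass, and set
$\kappa=\mu*\lambda$. Then $\mu$ has property $(\tau)$ with cost
$\Theta_\kappa^*(\cdot/9)$.
\end{theorem}

Inequalities with the unaveraged quantities $B_y$ and $R_y$ are well known
\cite{BobkovLedoux,CGH,Cordero}. In those, the base point is the point at which
the test function is evaluated, so that the test function may exploit the places
where the potential is flat. In Theorem \ref{thm:main} it cannot. Consequently
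the infimum convolution inequality, which concerns arbitrary functions, follows
from the estimate
\begin{equation}\label{eq:criterion}
\Theta_\kappa(\theta)\le\Lambda_\mu(C\theta),
\end{equation}
which concerns one fixed vector $\theta$ at a time. The freedom to choose
$\lambda$ is useful when $V$ has flat pieces or hard walls; see Remark
\ref{rem:cube}.

In Section \ref{sec:IC} we verify \eqref{eq:criterion} under two affinely
invariant conditions. Let $F:\RR^n\to\RR$ be a $C^3$ function with
$\nabla^2F\succ0$ and $F(x)/|x|\to\infty$ as $|x|\to\infty$. We call $F$
\emph{$(M,K)$-regular}, where $M\ge0$ and $K\ge1$, if for all $x,v,z\in\RR^n$
\begin{align}
\nn{(\nabla^2F)^{-1/2}\,(\partial_v\nabla^2F)\,(\nabla^2F)^{-1/2}}_{HS}
&\le M\ip{\nabla^2F\,v}v^{1/2}\quad\text{at }x,\label{eq:S}\\
B^F_x(-z)&\le K\,B^F_x(z).\label{eq:D}
\end{align}
Condition \eqref{eq:S} is the strong self-concordance of Laddha, Lee and Vempala
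\cite{LLV}. Condition \eqref{eq:D} says that the Bregman divergence is
quasi-symmetric.

\begin{theorem}\label{thm:IC}
Let $\mu$ be a probability measure on $\RR^n$ with density $e^{-V}$. Suppose that
$V-F$ and $LF-V$ are convex for some $(M,K)$-regular function $F$ and some
$L\ge1$. Then $\mu$ has property $(\tau)$ with cost
$\Lambda_\mu^*(\cdot/\beta)$, where
\[
\beta=27K(L+M^2).
\]
\end{theorem}

No evenness, product structure or choice of position is involved, and the proof
does not use the KLS theorem. We show in Section \ref{sec:examples} that
arbitrary sums of regular functions of affine images are regular \emph{with the
same constants}. This leads to the following concrete statement.

\begin{corollary}\label{cor:sums}
Fix $1<\alpha_-\le\alpha_+<\infty$ and $L\ge1$. For $j=1,\dots,N$ let
$\alpha_j\in[\alpha_-,\alpha_+]$, and let $\phi_j$ be a $C^2$ function on
$\RR^{m_j}$ with
\[
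L^{-1}r_j^{\alpha_j-2}\,\id\preceq\nabla^2\phi_j\preceq L\,r_j^{\alpha_j-2}\,\id,
\qquad r_j(x)=\big(m_j^{2/\alpha_j}+|x|^2\big)^{1/2}.
\]
Let $b_j\in\RR^{m_j}$, and let $A_j:\RR^n\to\RR^{m_j}$ be linear maps with no
common kernel. Then the probability measure $\mu$ with density proportional to
\[
\exp\Big(-\sum_{j=1}^N\phi_j(A_jx+b_j)\Big)
\]
has property $(\tau)$ with cost $\Lambda_\mu^*(\cdot/\beta)$, where $\beta$
depends only on $\alpha_-$, $\alpha_+$ and $L$.
\end{corollary}

For instance, the conjecture holds for pinned gradient fields with interaction
$(1+t^2)^{\alpha/2}$ on any finite connected graph, and for their restrictions to
affine subspaces, with a constant depending only on $\alpha>1$. If $\alpha<2$
these measures are not subgaussian. If $\alpha>2$ the cost $\Lambda_\mu^*$ grows
faster than any quadratic form.

Finally, in Section \ref{sec:BL} we record the variance form of the decoupling,
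in which no constant is lost.

\begin{theorem}\label{thm:BL}
Let $\mu$ be a probability measure with density $e^{-V}$, where $V$ is $C^2$ and
$\nabla^2V\succ0$. Assume that $\mathsf M=\int(\nabla^2V)^{-1}\dd\mu$ is finite.
Then every Lipschitz function $f$ satisfies
\[
\var_\mu f\le\int\ip{\mathsf M\nabla f}{\nabla f}\dd\mu .
\]
\end{theorem}

Equality holds when $\mu$ is Gaussian and $f$ is linear. Theorem \ref{thm:BL} is
a matrix form of Veysseire's harmonic mean bound \cite{Veysseire}, and for even
$V$ and $f$ it follows from \cite{CLR}. The main content of this paper lies in
the nonlinear Theorems \ref{thm:main} and \ref{thm:IC}.

These results fall short of the full conjecture. In particular they give nothing
for measures with exactly exponential tails; see Remark \ref{rem:limits}.

\section{Preliminaries}\label{sec:prelim}

For probability measures $P\ll Q$ we write $H(P|Q)=\int\log\frac{\dd P}{\dd Q}\,\dd P$.
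Relative entropy is nonnegative, is additive on products, and does not increase
when both measures are convolved with the same probability measure. For
measurable $\Phi\ge0$ one has the Gibbs inequality
\begin{equation}\label{eq:Gibbs}
\int\Phi\,\dd P\le H(P|Q)+\log\int e^\Phi\dd Q .
\end{equation}
If $P$ has a Lebesgue density $\rho$ and a finite second moment, we set
$\cE(P)=\int\rho\log\rho\in(-\infty,\infty]$.

\subsection*{Optimal transport}
We need three standard facts.
\begin{enumerate}
\item[(T1)] (McCann \cite{McCann}.) Let $(X_0,X_1)$ be the optimal coupling, for
the quadratic cost, of two absolutely continuous probability measures on $\RR^n$
with finite second moments. Then the law $\rho_s$ of $(1-s)X_0+sX_1$ is absolutely
continuous, and $s\mapsto\cE(\rho_s)$ is convex on $[0,1]$.
\item[(T2)] If the two marginals depend measurably on a parameter, then so does
the optimal coupling \cite[Corollary 5.22]{Villani}.
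\item[(T3)] (Kantorovich--Rubinstein; see \cite[Chapter 5]{Villani}.) Let
$\nn\cdot$ be a seminorm, and let $\nu_0,\nu_1$ have finite first moments. The
infimum of $\EE\nn{X-X'}$ over couplings of $\nu_0$ and $\nu_1$ equals the
supremum of $\int f\dd\nu_0-\int f\dd\nu_1$ over functions $f$ that are
$1$-Lipschitz for $\nn\cdot$.
\end{enumerate}

\subsection*{The averaged cost}
The following lemma collects the elementary properties of \eqref{eq:Theta}.

\begin{lemma}\label{lem:Theta}
The function $\Theta=\Theta_\kappa$ is even, convex and lower semicontinuous, it
vanishes at $0$, and its sublevel sets are bounded. For product measures,
\[
\Theta_{\kappa^{\otimes N}}(\theta_1,\dots,\theta_N)=\sum_j\Theta_\kappa(\theta_j).
\]
For $p>0$, the seminorm $\nn z_p=\sup\{\ip\theta z:\Theta(\theta)\le p\}$
satisfies
\begin{equation}\label{eq:norm-cost}
\nn z_p\le p\quad\Longrightarrow\quad\Theta^*(z)\le p .
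\end{equation}
\end{lemma}

\begin{proof}
Each $R^U_y$ is nonnegative, convex and lower semicontinuous, and $R^U_y(0)=0$.
Convexity and lower semicontinuity of $\Theta$ follow from H\"older's inequality
and Fatou's lemma. There are $r>0$ and a set of positive $\kappa$-measure on which
$B^U_y(z)\le1$ for all $|z|\le r$. On this set $R^U_y(\theta)\ge r|\theta|-1$, so
the sublevel sets of $\Theta$ are bounded. Additivity holds because $B_y$, and
hence $R_y$, splits over the factors of a product.

Suppose that $\nn z_p\le p$. If $\Theta(\theta)\le p$, then
$\ip\theta z-\Theta(\theta)\le p$. If $p<\Theta(\theta)<\infty$, then
$\theta'=p\theta/\Theta(\theta)$ satisfies $\Theta(\theta')\le p$ by convexity.
Thus $\ip{\theta'}z\le p$, which means $\ip\theta z-\Theta(\theta)\le0$. This
proves \eqref{eq:norm-cost}.
\end{proof}

\subsection*{Positive definite matrices}
Let $A_+,A_-\succ0$, and let $e^{\ell_1},\dots,e^{\ell_n}$ be the eigenvalues of
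$A_-^{-1}A_+$. Diagonalizing the two matrices simultaneously gives
\begin{equation}\label{eq:logcosh}
\log\frac{\det\frac{A_++A_-}2}{\sqrt{\det A_+\det A_-}}
=\sum_i\log\cosh\frac{\ell_i}2\le\frac18\sum_i\ell_i^2 .
\end{equation}
The number $(\sum_i\ell_i^2)^{1/2}$ is the Riemannian distance between $A_+$ and
$A_-$, and it does not change when both matrices are inverted. Explicitly, every
$C^1$ path $G(t)\succ0$ joining $A_-^{-1}$ to $A_+^{-1}$ satisfies
\begin{equation}\label{eq:distance}
\Big(\sum_i\ell_i^2\Big)^{1/2}\le\int\nn{G^{-1/2}\dot G\,G^{-1/2}}_{HS}\dd t ;
\end{equation}
see \cite[Section 6.1]{Bhatia}.

\section{Exchanging two copies}\label{sec:exchange}

Throughout this section $\mu,\lambda,\kappa$ are as in Theorem \ref{thm:main}. We
write $e^{-V}$ and $e^{-U}$ for the densities of $\mu$ and $\kappa$, and we drop
the superscript from $B^U$ and $R^U$.

The idea is to move a point with law $\nu$ to a point with law $\mu$ while a
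companion point makes the opposite move. The convexity of $U$ at the companion
controls their common speed. The pair stays close, in entropy, to an independent
pair, so a function of the first point knows little about where the companion is.

\begin{proposition}\label{prop:exchange}
Let $\nu$ be a probability measure with bounded density with respect to $\mu$. Let
$f$ be a Lipschitz function with $\Theta_\kappa(\nabla f)\le p$ almost everywhere.
Then
\[
\int f\dd\nu-\int f\dd\mu\le4H(\nu|\mu)+2p .
\]
\end{proposition}

\begin{proof}
Put $H=H(\nu|\mu)$ and $Q=\mu\otimes\kappa$.

\medskip\noindent\textbf{Step 1: the path.}
Consider the probability measures
\[
P_0=\nu\otimes\kappa,\qquad P_1=\mu\otimes(\nu*\lambda)
\]
on $\RR^n\times\RR^n$. They have bounded densities with respect to $Q$, and
\[
H(P_0|Q)=H,\qquad H(P_1|Q)=H(\nu*\lambda\,|\,\mu*\lambda)\le H .
\]
Under both of them the sum of the two coordinates has the law $\nu*\mu*\lambda$.
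Let $S$ have this law. Given $S$, let $(X_0,X_1)$ be the optimal coupling of the
conditional laws of the first coordinate under $P_0$ and $P_1$. This is well
defined by (T2). For $0\le s\le1$ set
\[
X_s=(1-s)X_0+sX_1,\qquad Y_s=S-X_s,\qquad \Delta=X_0-X_1=Y_1-Y_0,
\]
and let $P_s$ be the law of $(X_s,Y_s)$. The notation is consistent at $s=0$ and
$s=1$. In particular, $X_0$ has law $\nu$ and $X_1$ has law $\mu$.

The map $(x,y)\mapsto(x,x+y)$ preserves volume. Hence $\cE(P_s)$ is the sum of a
finite constant, coming from the law of $S$, and of the expectation of $\cE$ of
the conditional law of $X_s$ given $S$. By (T1), $P_s$ is absolutely continuous
and $s\mapsto\cE(P_s)$ is convex. Define
\[
u(s)=\EE\,U(Y_s),\qquad h(s)=H(P_s|Q)=\cE(P_s)+\EE\,V(X_s)+u(s).
\]
All three terms of $h$ are finite at the endpoints, bounded below and convex.
Therefore
\begin{equation}\label{eq:convex}
u,\ h\ \text{ and }\ h-u\ \text{ are finite convex functions on }[0,1],\qquad 0\le h\le H .
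\end{equation}

\medskip\noindent\textbf{Step 2: the speed.}
Fix $s\in(0,1)$ at which $h$ is differentiable. Since $P_s\ll Q$, almost surely
$U$ is differentiable at $Y_s$. The difference quotients at $s$ of the convex
function $t\mapsto U(Y_t)$ lie between the slopes of its chords to $t=0$ and to
$t=1$, and these slopes are integrable. Thus
$u'(s)=\EE\ip{\nabla U(Y_s)}\Delta$. Because $h-u$ lies above its tangent at $s$,
\begin{align}
\EE\,B_{Y_s}\big((1-s)\Delta\big)&=u(1)-u(s)-(1-s)u'(s)\le H-h(s)-(1-s)h'(s),\label{eq:fwd}\\
\EE\,B_{Y_s}(-s\Delta)&=u(0)-u(s)+su'(s)\le H-h(s)+sh'(s).\label{eq:bwd}
\end{align}

\medskip\noindent\textbf{Step 3: decoupling.}
Both terms in \eqref{eq:Theta} are nonnegative. So for either choice of sign the
assumption on $f$ gives
\[
\iint e^{R_y(\pm\nabla f(x))}\dd\kappa(y)\dd\mu(x)\le e^p .
\]
By the Gibbs inequality \eqref{eq:Gibbs},
\begin{equation}\label{eq:decouple}
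\EE\,R_{Y_s}\big(\pm\nabla f(X_s)\big)\le h(s)+p .
\end{equation}
Let $\gamma(s)=\EE\ip{\nabla f(X_s)}\Delta$. We use the inequality
$\ip\theta z\le B_y(z)+R_y(\theta)$ twice, with $y=Y_s$. First take
$\theta=\nabla f(X_s)$ and $z=(1-s)\Delta$, and apply \eqref{eq:fwd} and
\eqref{eq:decouple}. Then take $\theta=-\nabla f(X_s)$ and $z=-s\Delta$, and apply
\eqref{eq:bwd} and \eqref{eq:decouple}. The term $h(s)$ cancels each time, leaving
\[
\gamma(s)\le\frac{H+p}{1-s}-h'(s),\qquad \gamma(s)\le\frac{H+p}{s}+h'(s).
\]

\medskip\noindent\textbf{Step 4: integration.}
Each $X_s$ has a density. By Fubini's theorem, almost surely $f$ is differentiable
at $X_s$ for almost every $s$, and
\[
\int f\dd\nu-\int f\dd\mu=\EE\big(f(X_0)-f(X_1)\big)=\int_0^1\gamma(s)\,\dd s .
\]
Use the first bound for $\gamma$ on $(0,\frac12)$ and the second on $(\frac12,1)$.
By \eqref{eq:convex},
\[
\int_0^1\gamma(s)\,\dd s\le2\log2\cdot(H+p)+h(0)+h(1)-2h(\tfrac12)\le4H+2p.\qedhere
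\]
\end{proof}

Proposition \ref{prop:exchange} applies to all powers of $\mu$ with the same
constants. We can therefore pass to property $(\tau)$ by the law of large numbers,
in the spirit of Gozlan \cite{Gozlan}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f(x)+g(y)\le\Theta_\kappa^*((x-y)/9)$. By monotone convergence we may assume
that $f$ and $g$ are bounded above. We may also assume that $Z_0=\int e^f\dd\mu$
and $Z_1=\int e^g\dd\mu$ are positive. Set $\nu_0=e^f\mu/Z_0$,
$\nu_1=e^g\mu/Z_1$ and $H_i=H(\nu_i|\mu)$. Then $f\in L^1(\nu_0)$,
$g\in L^1(\nu_1)$, and
\begin{equation}\label{eq:logZ}
\log(Z_0Z_1)=\int f\dd\nu_0+\int g\dd\nu_1-H_0-H_1 .
\end{equation}

Fix $a>H_0+H_1$ and an integer $N$, and put $p=Na$. Let $\nn\cdot_p$ be the
seminorm on $(\RR^n)^N$ that Lemma \ref{lem:Theta} attaches to
$\kappa^{\otimes N}=\mu^{\otimes N}*\lambda^{\otimes N}$. It is the support
function of the compact convex symmetric set
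$\{\Theta_{\kappa^{\otimes N}}\le p\}$. Hence any function $\Phi$ that is
$1$-Lipschitz for $\nn\cdot_p$ has its gradient in this set almost everywhere.
Apply Proposition \ref{prop:exchange} to $(\Phi,\nu_0^{\otimes N})$ and to
$(-\Phi,\nu_1^{\otimes N})$, and add:
\[
\int\Phi\,\dd\nu_0^{\otimes N}-\int\Phi\,\dd\nu_1^{\otimes N}\le4N(H_0+H_1)+4p .
\]
The right-hand side is smaller than $8p$. By (T3) there is a coupling $(X,X')$ of
$\nu_0^{\otimes N}$ and $\nu_1^{\otimes N}$ with $\EE\nn{X-X'}_p\le8p$. By Markov's
inequality, $\nn{X-X'}_p\le9p$ with probability at least $1/9$. On this event,
\eqref{eq:norm-cost} and additivity give
\[
\frac1N\sum_{j=1}^N\big(f(X_j)+g(X'_j)\big)
\le\frac1N\sum_{j=1}^N\Theta_\kappa^*\Big(\frac{X_j-X'_j}9\Big)\le a .
\]
The weak law of large numbers applies to $X$ and to $X'$ separately. It shows that
the left-hand side tends in probability to $\int f\dd\nu_0+\int g\dd\nu_1$, so this
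limit is at most $a$. Let $a\downarrow H_0+H_1$. Then \eqref{eq:logZ} gives
$Z_0Z_1\le1$.
\end{proof}

\begin{remark}\label{rem:cube}
Convolution can create the convexity that $V$ lacks. If $\mu$ is uniform on
$[-1,1]$, then $\Theta_\mu(\theta)$ is of order $|\theta|$ near $0$, and
\eqref{eq:criterion} fails for $\kappa=\mu$. But $\kappa=\mu*\mu$ has the potential
$U(y)=-\log(2-|y|)+\log4$ on $(-2,2)$, with $U''\ge\frac14$ in the sense of
distributions. Hence $R_y(\theta)\le\min(2\theta^2,4|\theta|)$, and
\eqref{eq:criterion} holds. By additivity one recovers the infimum convolution
inequality for the cube.
\end{remark}

\section{The infimum convolution inequality}\label{sec:IC}

In this section we prove Theorem \ref{thm:IC}. For a convex function $W$ let
\[
D^W_x(z)=W(x+z)+W(x-z)-2W(x)=B^W_x(z)+B^W_x(-z).
\]
The main step bounds from above the integral of a sup-convolution of two opposite
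exponential tilts of $\mu$. It is thus a reverse form of the Pr\'ekopa--Leindler
inequality. Condition \eqref{eq:D} is not used in it.

\begin{lemma}\label{lem:reverse}
In the setting of Theorem \ref{thm:IC}, define
\[
S_\theta(x)=\sup_z\big(2\ip\theta z-D^F_x(z)\big),\qquad b=2+L+\frac{M^2}2 .
\]
Then for every $\theta\in\RR^n$,
\[
\log\int e^{S_\theta}\dd\mu\le\frac12\Lambda_\mu(b\theta).
\]
\end{lemma}

\begin{proof}
The function $\psi=F^*$ is finite, superlinear and $C^3$, and $\nabla\psi$ is the
inverse of the diffeomorphism $\nabla F$. Fix $\theta$. For $\xi\in\RR^n$ put
\[
x_\pm=\nabla\psi(\xi\pm\theta),\quad A_\pm=\nabla^2\psi(\xi\pm\theta),\quad
x=\frac{x_++x_-}2,\quad w=\frac{x_+-x_-}2 .
\]
The map $\xi\mapsto x$ is the gradient of a superlinear function with positive
definite Hessian $\frac12(A_++A_-)$. It is therefore a diffeomorphism of $\RR^n$,
and we regard $w$ and $A_\pm$ as functions of $x$.

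We have $\nabla F(x+w)-\nabla F(x-w)=2\theta$. So the concave function of $z$ in
the definition of $S_\theta(x)$ is maximal at $z=w$. Since $S_\theta\ge0$ and
$D^F\ge0$, it follows that
\begin{equation}\label{eq:w}
S_\theta(x)\le2\ip\theta w,\qquad D^V_x(w)\le L\,D^F_x(w)\le2L\ip\theta w .
\end{equation}
Here we also used the convexity of $LF-V$.

Next we estimate the Jacobian ratio
\[
J=\log\frac{\det\frac{A_++A_-}2}{\sqrt{\det A_+\det A_-}} .
\]
For $-1\le t\le1$ let $c(t)=\nabla\psi(\xi+t\theta)$ and $G(t)=\nabla^2F(c(t))$.
Then $G(\pm1)=A_\pm^{-1}$ and $G\dot c=\theta$. Condition \eqref{eq:S} gives
\[
\nn{G^{-1/2}\dot G\,G^{-1/2}}_{HS}^2\le M^2\ip{G\dot c}{\dot c}=M^2\ip\theta{\dot c},
\]
and $\int_{-1}^1\ip\theta{\dot c}\dd t=2\ip\theta w$. By \eqref{eq:logcosh},
\eqref{eq:distance} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:J}
J\le\frac18\cdot2\cdot M^2\cdot2\ip\theta w=\frac{M^2}2\ip\theta w .
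\end{equation}

Together, \eqref{eq:w} and \eqref{eq:J} say that
$S_\theta\le b\ip\theta w-\frac12D^V_x(w)-J$. Changing variables from $x$ to $\xi$,
we get
\begin{align*}
\int e^{S_\theta-V}\dd x
&\le\int\Big(e^{b\ip\theta{x_+}-V(x_+)}\det A_+\Big)^{1/2}
\Big(e^{-b\ip\theta{x_-}-V(x_-)}\det A_-\Big)^{1/2}\dd\xi\\
&\le\Big(\int e^{b\ip\theta x}\dd\mu(x)\Big)^{1/2}\Big(\int e^{-b\ip\theta x}\dd\mu(x)\Big)^{1/2}.
\end{align*}
The last line follows from the Cauchy--Schwarz inequality and the substitutions
$\xi\mapsto x_\pm$, whose Jacobians are $\det A_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IC}]
Since $V-F$ is convex, $\mu$ is log-concave. By the same convexity and by
\eqref{eq:D},
\[
B^V_x(z)\ge B^F_x(z)\ge\frac{D^F_x(z)}{K+1}.
\]
Set $\theta'=\frac{K+1}2\theta$. As $D^F_x$ is even, we obtain
\[
R^V_x(\pm\theta)\le\frac{S_{\theta'}(x)}{K+1}\le S_{\theta'}(x).
\]
Lemma \ref{lem:reverse} now gives $\Theta_\mu(\theta)\le\Lambda_\mu(C\theta)$ with
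$C=\frac{(K+1)b}2$. Hence $\Theta_\mu^*(z)\ge\Lambda_\mu^*(z/C)$. Theorem
\ref{thm:main}, with $\lambda$ the Dirac mass at $0$, yields property $(\tau)$ with
cost $\Lambda_\mu^*(\cdot/9C)$. Finally $9C\le9Kb\le27K(L+M^2)$, because
$K,L\ge1$, and $\Lambda_\mu^*$ is nondecreasing along rays from the origin.
\end{proof}

\section{Regular potentials}\label{sec:examples}

We first prove the stability property announced in the introduction.

\begin{lemma}\label{lem:sums}
Let $F_j$ be $(M,K)$-regular on $\RR^{m_j}$ for $j=1,\dots,N$. Let
$b_j\in\RR^{m_j}$, and let $A_j:\RR^n\to\RR^{m_j}$ be linear maps with no common
kernel. Then $F(x)=\sum_jF_j(A_jx+b_j)$ is $(M,K)$-regular.
\end{lemma}

\begin{proof}
Clearly $F$ is $C^3$ and superlinear, with $\nabla^2F\succ0$. Condition
\eqref{eq:D} follows from $B^F_x(z)=\sum_jB^{F_j}_{A_jx+b_j}(A_jz)$.

For \eqref{eq:S}, fix $x$ and $v$, and let $G=\nabla^2F(x)$ and
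$G_j=\nabla^2F_j(A_jx+b_j)$. Define
\[
C_j=G_j^{1/2}A_jG^{-1/2},\qquad
T_j=G_j^{-1/2}\,(\partial_{A_jv}\nabla^2F_j)(A_jx+b_j)\,G_j^{-1/2}.
\]
Then $\sum_jC_j^TC_j=\id$, so $(C_j)_j$ is an isometry from $\RR^n$ into
$\bigoplus_j\RR^{m_j}$. Moreover,
\[
G^{-1/2}(\partial_v\nabla^2F)G^{-1/2}=\sum_jC_j^TT_jC_j
\]
is the compression of the block diagonal matrix $\bigoplus_jT_j$ by this isometry.
Its squared Hilbert--Schmidt norm is therefore at most
\[
\sum_j\nn{T_j}_{HS}^2\le M^2\sum_j\ip{G_jA_jv}{A_jv}=M^2\ip{Gv}v.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:power}
Let $1<\alpha_-\le\alpha\le\alpha_+$, and let $r(x)=(m^{2/\alpha}+|x|^2)^{1/2}$ on
$\RR^m$. Then $F=r^\alpha$ is $(M,K)$-regular, and $\nabla^2F$ is comparable to
$r^{\alpha-2}\,\id$. All constants depend only on $\alpha_-$ and $\alpha_+$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\alpha_\pm$. The formula
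\[
\nabla^2F=\alpha r^{\alpha-2}\Big(\id+(\alpha-2)\frac{x\otimes x}{r^2}\Big)
\]
shows that $\nabla^2F$ is comparable to $r^{\alpha-2}\,\id$. It also gives
$\nn{\partial_v\nabla^2F}_{HS}\le C\sqrt m\,r^{\alpha-3}|v|$. So the left-hand side
of \eqref{eq:S} is at most $C\sqrt m\,|v|/r$, while
$\ip{\nabla^2F\,v}v^{1/2}\ge c\,r^{\alpha/2-1}|v|$. Since
$r^{\alpha/2}\ge\sqrt m$, condition \eqref{eq:S} follows.

By Taylor's formula, $B^F_x(z)$ is comparable to
$|z|^2\int_0^1(1-s)\,r(x+sz)^{\alpha-2}\dd s$. Put $\rho=r(x)+|z|$. We claim that
the integral is comparable to $\rho^{\alpha-2}$. As $\rho$ is even in $z$, this
implies \eqref{eq:D}.

Since $r$ is $1$-Lipschitz, $r(x+sz)\le\rho$ for $0\le s\le1$. If $|z|\le r(x)/2$,
then also $r(x+sz)\ge\rho/3$, and the claim is clear. Otherwise let $s_0\in\RR$
minimize $|x+sz|$. Then
\[
r(x+sz)\ge|s-s_0|\,|z|\ge|s-s_0|\,\rho/3 .
\]
Uniformly in $s_0$, the integral $\int_0^1(1-s)|s-s_0|^{\alpha-2}\dd s$ is bounded
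below when $\alpha\ge2$, and bounded above when $\alpha_-\le\alpha<2$. The claim
follows in both cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sums}]
By Lemmas \ref{lem:sums} and \ref{lem:power}, the function
$F_0(x)=\sum_jr_j(A_jx+b_j)^{\alpha_j}$ is $(M,K)$-regular, with $M$ and $K$
depending only on $\alpha_\pm$. The potential $V$ of $\mu$ satisfies
\[
c\,\nabla^2F_0\preceq\nabla^2V\preceq C\,\nabla^2F_0,
\]
where $c$ and $C$ depend only on $\alpha_\pm$ and $L$. The function $F=cF_0$ is
$(M/\sqrt c,K)$-regular, and Theorem \ref{thm:IC} applies with $C/c$ in place of
$L$.
\end{proof}

\begin{remark}\label{rem:limits}
The constant in Corollary \ref{cor:sums} blows up as $\alpha_-\downarrow1$, and
this reflects a limitation of the method. If $U(y)=\sqrt{1+y^2}$ up to a constant,
then $R_y(\theta)=\infty$ whenever $U'(y)+\theta>1$. Hence
$\Theta_\kappa(\theta)=\infty$ for all $\theta\ne0$. Averaging the two bounds for
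$\gamma(s)$ in the proof of Proposition \ref{prop:exchange} suggests working with
the symmetric differences $D^U$, which behave well for such potentials. But the
resulting factor $\frac1{s(1-s)}$ is not integrable. A proof of the full
conjecture along these lines would have to overcome this, and would also need an
analogue of Lemma \ref{lem:reverse} for general potentials.
\end{remark}

\section{An averaged Brascamp--Lieb inequality}\label{sec:BL}

When $\nabla^2V$ is bounded above and away from zero,
$\varepsilon^{-2}\Theta_\mu(\varepsilon\theta)$ tends to
$\ip{\mathsf M\theta}\theta$ as $\varepsilon\to0$. Theorem \ref{thm:BL} is thus the
linearized form of Theorem \ref{thm:main}, with the optimal constant. The proof
starts like the rotation trick of \cite{BL75,CLR}. In place of evenness, it assigns
each gradient to the Hessian at the other point.

\begin{proof}[Proof of Theorem \ref{thm:BL}]
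Let $X$ and $Y$ be independent with law $\mu$, and write $X=m+u$, $Y=m-u$. Given
$m$, the vector $u$ has an even density proportional to $e^{-V(m+u)-V(m-u)}$. The
function $u\mapsto f(m+u)-f(m-u)$ is odd, so its conditional mean is zero. Applying
\eqref{eq:BL} conditionally on $m$, we find
\[
2\var_\mu f=\EE\big(f(X)-f(Y)\big)^2\le\EE\ip{(A+B)^{-1}(a+b)}{a+b},
\]
where $A=\nabla^2V(X)$, $B=\nabla^2V(Y)$, $a=\nabla f(X)$ and $b=\nabla f(Y)$. Now
\begin{align*}
\ip{(A+B)^{-1}(a+b)}{a+b}
&=\sup_z\Big[\big(2\ip az-\ip{Bz}z\big)+\big(2\ip bz-\ip{Az}z\big)\Big]\\
&\le\ip{B^{-1}a}a+\ip{A^{-1}b}b .
\end{align*}
The matrix $B$ is independent of $a$, and $A$ is independent of $b$. So each term on
the right has expectation $\int\ip{\mathsf M\nabla f}{\nabla f}\dd\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bhatia}
R. Bhatia, \emph{Positive Definite Matrices}, Princeton University Press, 2007.

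\bibitem{BKL}
P. Bizeul, B. Klartag and J. Lehec, \emph{Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474 (2026).

\bibitem{BobkovLedoux}
S. G. Bobkov and M. Ledoux, \emph{From Brunn--Minkowski to Brascamp--Lieb and to
logarithmic Sobolev inequalities}, Geom. Funct. Anal. \textbf{10} (2000),
1028--1052.

\bibitem{BL75}
H. J. Brascamp and E. H. Lieb, \emph{Some inequalities for Gaussian measures and
the long-range order of the one-dimensional plasma}, in \emph{Functional
Integration and its Applications}, Clarendon Press, 1975, 1--14.

\bibitem{BL76}
H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and
with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976),
366--389.

\bibitem{Cordero}
D. Cordero-Erausquin, \emph{Transport inequalities for log-concave measures,
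quantitative forms, and applications}, Canad. J. Math. \textbf{69} (2017),
481--501.

\bibitem{CGH}
D. Cordero-Erausquin, W. Gangbo and C. Houdr\'e, \emph{Inequalities for generalized
entropy and optimal transportation}, Contemp. Math. \textbf{353} (2004), 73--94.

\bibitem{CLR}
D. Cordero-Erausquin, G. V. Livshyts and L. Rotem, \emph{Remarks on the
Brascamp--Lieb inequality}, arXiv:2610.34289 (2026).

\bibitem{Gozlan}
N. Gozlan, \emph{A characterization of dimension free concentration in terms of
transportation inequalities}, Ann. Probab. \textbf{37} (2009), 2480--2498.

\bibitem{LLV}
A. Laddha, Y. T. Lee and S. Vempala, \emph{Strong self-concordance and sampling},
Proceedings of the 52nd ACM Symposium on Theory of Computing, 2020, 1212--1222.

\bibitem{LW}
R. Lata\l{}a and J. O. Wojtaszczyk, \emph{On the infimum convolution inequality},
Studia Math. \textbf{189} (2008), 147--187.

\bibitem{Maurey}
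B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. \textbf{1}
(1991), 188--197.

\bibitem{McCann}
R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math.
\textbf{128} (1997), 153--179.

\bibitem{MilmanKLS}
E. Milman, \emph{Presenting a simple proof of the KLS theorem via the moment map},
arXiv:2612.30976 (2026).

\bibitem{OpenAILSI}
OpenAI, \emph{A dimension-free logarithmic Sobolev inequality for subgaussian
log-concave measures}, preprint, September 23, 2026.

\bibitem{Veysseire}
L. Veysseire, \emph{A harmonic mean bound for the spectral gap of the Laplacian on
Riemannian manifolds}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010),
1319--1322.

\bibitem{Villani}
C. Villani, \emph{Optimal Transport: Old and New}, Grundlehren Math. Wiss., vol.
338, Springer, 2009.

\end{thebibliography}
\end{document}
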